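\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\XC}{{}_{\cC}\X}
\newcommand{\XT}{{}_{\cT}\X}
\newcommand{\Xw}{{}_{\omega}\X}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cocone}{Cocone}
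\DeclareMathOperator{\Pres}{Pres}
\DeclareMathOperator{\Copres}{Copres}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Tilting pairs without finiteness conditions\\ and the Wakamatsu tilting conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Auslander-Reiten correspondence for tilting pairs, due to Wei and Xi for Artin algebras and to Zhao, Zhu and Zhuang for extriangulated categories, assumes a relative injective cogenerator and a finite filtration. We prove a version for $n$-tilting pairs which holds for every self-orthogonal subcategory of an extriangulated category. We then decide whether the original statements survive without their hypotheses. For finite dimensional algebras over a fixed field, the classification by coresolving subcategories does so if and only if the Wakamatsu tilting conjecture holds. By a recent counterexample to that conjecture, it fails in general. The classification by resolving subcategories fails for an algebra with four simple modules, but holds unconditionally once contravariant finiteness is required in the whole module category. We also improve the Bazzoni characterization of $n$-tilting pairs, and show that the length of the copresentations it requires is optimal for every $n$.
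\end{abstract}

\section{Introduction}

Extriangulated categories, introduced by Nakaoka and Palu \cite{NP}, allow one to do homological algebra in exact and in triangulated categories at the same time. Tilting theory is well suited to this setting, since tilting modules and silting complexes become instances of one notion \cite{AT1,ZZ}.

Two basic results on tilting modules are the correspondence of Auslander and Reiten with homologically finite subcategories \cite{AR}, and the characterization of Bazzoni in terms of presentations \cite{Ba}. Wei and Xi \cite{WX1,WX2} proved both for the tilting pairs of Miyashita \cite{M2}, in which a self-orthogonal module takes the place of the algebra. Zhao, Zhu and Zhuang \cite{ZZZ} extended them to Krull-Schmidt extriangulated categories with enough projectives and injectives. Let $\cC$ be a self-orthogonal subcategory, and let $\XC$ consist of the objects with a $\cC$-resolution inside $\cC^\perp$. Their main result \cite[Theorems 5.9 and 5.16]{ZZZ} assumes that
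\begin{center}
(H1)\ \ $\XC$ has a relative injective cogenerator, \qquad (H2)\ \ $(\XC)^{\vee}$ is finitely filtered,
\end{center}
and gives two bijections.
\begin{description}
\item[\rm (AR1)] The map $\cT\mapsto\XT$ is a bijection from the finite $\cC$-tilting subcategories to the relative coresolving, strongly covariantly finite subcategories $\cD$ of $\XC$ with $\check{\cD}=(\XC)^{\vee}$.
\item[\rm (AR2)] The map $\cT\mapsto\check{\cT}\cap\XC$ is a bijection from the finite $\cC$-tilting subcategories to the relative resolving, strongly contravariantly finite subcategories of $\XC$ contained in $\hat{\cC}$.
\end{description}
The hypotheses are restrictive. For instance, (H2) never holds in a triangulated category if $\cC\neq0$.

There are several later results in this direction. Adachi and Tsukamoto classified silting subcategories by bounded hereditary cotorsion pairs \cite{AT1}. They also obtained a correspondence with resolving subcategories, assuming enough projectives, enough injectives and contravariant finiteness of the silting subcategories \cite[Theorem 1.3]{AT2}. Argud\'in-Monroy and Mendoza \cite{AM} developed a relative theory in abelian categories, where a relative injective cogenerator and the existence of approximations are among the axioms. Sauter \cite{Sa} proved a correspondence with finitely coresolving subcategories in exact categories without injectives, for tilting subcategories defined through their perpendicular categories. For triangulated categories, see \cite{DLWW}.

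In this paper we ask what is true with no hypothesis on $\cC$. Our first result needs neither (H1) nor (H2), nor projectives or injectives in the ambient category, and it is not limited to finite subcategories.

\begin{thmA}[Theorem \ref{main}]
Let $\cC$ be a self-orthogonal subcategory of an extriangulated category, and let $n\geq0$. The maps $\cT\mapsto\XT$ and $\cT\mapsto\check{\cT}\cap\XC$ give bijections between
\begin{itemize}
\item[\rm (a)] the $\cC$-tilting subcategories $\cT\subseteq\hat{\cC}_n$;
\item[\rm (b)] the relative coresolving, specially covariantly finite subcategories $\cD$ of $\XC$ with $\XC\subseteq\check{\cD}_n$;
\item[\rm (c)] the relative resolving subcategories $\cB\subseteq\hat{\cC}_n$ of $\XC$ which have a relative injective cogenerator.
\end{itemize}
In a Krull-Schmidt category, ``specially'' may be replaced by ``strongly''.
\end{thmA}

For exact categories, the bijection between (a) and (b) is close to that of \cite{Sa}. One consequence is that (H1) can be deleted from (AR1) (Corollary \ref{noH1}). Theorem A involves a uniform bound $n$, however, while (AR1) only asks that each object has some finite coresolution. So it leaves open whether (AR1) and (AR2), as they stand, need any hypothesis in the original setting of modules. Our second result settles this.

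\begin{thmB}[Example \ref{four}, Theorems \ref{second} and \ref{wtc}]
Let $k$ be a field. Consider all pairs $(A,\cC)$, where $A$ is a finite dimensional $k$-algebra and $\cC=\add C$ for a self-orthogonal $A$-module $C$.
\begin{itemize}
\item[$(1)$] {\rm (AR1)} holds for all such pairs if and only if the Wakamatsu tilting conjecture holds for all finite dimensional $k$-algebras. The same is true if only pairs satisfying {\rm (H1)} are considered.
\item[$(2)$] {\rm (AR2)} fails for a pair in which $A$ has four simple modules and $C$ is projective.
\item[$(3)$] {\rm (AR2)} holds for all such pairs if ``strongly contravariantly finite'' in $\XC$ is replaced by ``contravariantly finite in $\md A$''.
\end{itemize}
\end{thmB}

A recent preprint \cite{OAI} disproves the Auslander-Reiten conjecture, and with it the Wakamatsu tilting conjecture. It follows that (H2) cannot be deleted from (AR1), even for modules (Corollary \ref{false}). This is our only use of \cite{OAI}. Enomoto \cite[Section 4]{En} has given a reformulation of the Wakamatsu tilting conjecture in terms of exact categories. The difficulty in (1) is that we cannot choose the exact category freely. It has to be $\XC$, and all of its objects must be controlled. We achieve this by tensoring with a fixed algebra of dimension six.

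The paper is organized as follows. Section 2 fixes notation, and Section 3 collects the approximation arguments that we need. In Section 4 we describe $\XT$ for an arbitrary $n$-tilting pair. We then prove a Bazzoni characterization in which the strong contravariant finiteness of \cite[Theorem 4.9]{ZZZ} is replaced by a necessary condition (Theorem \ref{baz}). Section 5 contains Theorem A. In Section 6 we prove Theorem B, and show that the copresentations of length $n$ in the Bazzoni characterization cannot be shortened to length $n-1$ (Theorem \ref{sharp}).

\section{Preliminaries}

Throughout, $(\C,\E,\mathfrak{s})$ is an extriangulated category in the sense of \cite{NP}. To have higher extension groups, we take $\C$ essentially small, unless it has enough projectives and injectives. There are then bifunctors $\E^i$, with $\E^1=\E$, such that every $\E$-triangle induces a long exact sequence of functors in each variable (\cite[Theorem 3.5]{GNP}, \cite[Proposition 5.2]{LN}). A \emph{class} of objects contains $0$ and is closed under isomorphisms. A \emph{subcategory} is moreover full and closed under finite direct sums and direct summands. It is \emph{finite} if it equals $\add T$ for an object $T$.

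In Sections 2--5, a sequence written $X\to Y\to Z$ is an $\E$-triangle. We use the following rules. The first two come from (ET4) and its dual, and the last two from \cite[Proposition 3.15]{NP} and its dual.
\begin{itemize}
\item[(D1)] Given $A\to B\to X$ and $B\to C\to Y$, there are $A\to C\to Z$ and $X\to Z\to Y$. The last one realizes the image of the class of $B\to C\to Y$ under $\E(Y,B)\to\E(Y,X)$.
\item[(D2)] Given $X\to B\to A$ and $Y\to C\to B$, there are $Z\to C\to A$ and $Y\to Z\to X$.
\item[(D3)] Given $A_i\to B_i\to X$ for $i=1,2$, there are $A_1\to M\to B_2$ and $A_2\to M\to B_1$.
\item[(D4)] Given $X\to B_i\to A_i$ for $i=1,2$, there are $B_2\to M\to A_1$ and $B_1\to M\to A_2$.
\end{itemize}

For classes $\cU$ and $\cV$, let $\Cone(\cU,\cV)$ consist of the objects $X$ admitting $U\to V\to X$ with $U\in\cU$ and $V\in\cV$. Let $\Cocone(\cU,\cV)$ consist of those admitting $X\to U\to V$. Put $\hat{\cU}_{-1}=\check{\cU}_{-1}=0$ and
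\[
\hat{\cU}_n=\Cone(\hat{\cU}_{n-1},\cU),\qquad \check{\cU}_n=\Cocone(\cU,\check{\cU}_{n-1}),\qquad
\hat{\cU}=\bigcup_n\hat{\cU}_n,\qquad \check{\cU}=\cU^\vee=\bigcup_n\check{\cU}_n .
\]
We write $\cU^\perp=\{X\mid \E^i(\cU,X)=0\text{ for all }i\geq1\}$, and define ${}^\perp\cU$ dually. A subcategory $\omega$ is \emph{self-orthogonal} if $\omega\subseteq\omega^\perp$.

\begin{definition}
A subcategory $\omega$ is a \emph{relative projective generator} of a class $\Y$ if $\omega\subseteq\Y\subseteq\omega^\perp$ and $\Y\subseteq\Cone(\Y,\omega)$. \emph{Relative injective cogenerators} are defined dually. For self-orthogonal $\omega$, we denote by $\Xw$ the largest class having $\omega$ as a relative projective generator.
\end{definition}

Thus $X\in\Xw$ if and only if there are $K_{j+1}\to W_j\to K_j$ for $j\geq0$, with $K_0=X$, $W_j\in\omega$ and $K_j\in\omega^\perp$. We call $K_j$ a $j$-th \emph{$\omega$-syzygy} of $X$. A class is \emph{finitely filtered} if each of its objects is an iterated extension of objects from a fixed finite subset of it.

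\section{Basic results}

The results of this section go back to Auslander and Buchweitz \cite{AB} and to Auslander and Reiten \cite{AR}. For extriangulated versions, see \cite[Section 3]{ZZZ} and \cite{AT1}. We give the proofs to make clear that they need no assumption on $\C$.

\begin{lemma}\label{cone}
Let $\cU$ and $\cV$ be extension-closed classes with $\E^2(\cV,\cU)=0$. Then $\Cone(\cU,\cV)$ and $\Cocone(\cU,\cV)$ are closed under extensions.
\end{lemma}

\begin{proof}
Take $X'\to X\to X''$, together with $U'\to V'\to X'$ and $U''\to V''\to X''$, where $U',U''\in\cU$ and $V',V''\in\cV$. By (D3) there are $U''\to W\to X$ and $X'\to W\to V''$. Since $\E^2(V'',U')=0$, the class of the latter lifts to that of some $V'\to V\to V''$. Then $V\in\cV$, and (D1) gives $U'\to V\to W$. By (D2) there are $U\to V\to X$ and $U'\to U\to U''$. Hence $X\in\Cone(\cU,\cV)$. The other assertion is dual.
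\end{proof}

\begin{lemma}\label{basic}
Let $\omega$ be self-orthogonal and $n\geq0$.
\begin{itemize}
\item[$(1)$] $\check{\omega}\subseteq{}^\perp(\omega^\perp)$ and $\check{\omega}\cap\omega^\perp=\omega$.
\item[$(2)$] $\Xw$ is closed under extensions, direct summands and cones of inflations. Given $X\to Y\to Z$ with $Y,Z\in\Xw$ and $\E(\omega,X)=0$, we have $X\in\Xw$.
\item[$(3)$] $\hat{\omega}_n=\{X\in\Xw\mid\E^{n+1}(X,\Xw)=0\}$, and $\E^i(\hat{\omega}_n,\omega^\perp)=0$ for all $i>n$.
\item[$(4)$] $\hat{\omega}_n$ and $\check{\omega}_n$ are closed under extensions and direct summands.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The inclusion follows by dimension shifting. It shows that $X\to W\to V$ splits if $X\in\omega^\perp$ and $V\in\check{\omega}$, which gives the equality.

(2) Let $\Y\subseteq\omega^\perp$ be the extension closure of $\Xw$. The class $\Cone(\Y,\omega)$ contains $\Xw$, so it contains $\Y$ by Lemma \ref{cone}. Hence $\Y=\Xw$.

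Let $X\oplus X'\in\Xw$, and take $K\to W\to X\oplus X'$ with $K\in\Xw$ and $W\in\omega$. By (D2) there are $K'\to W\to X$ and $K\to K'\to X'$. Then $K'\oplus X$ is an extension of $X'\oplus X$ by $K$, so it lies in $\Xw$. Thus $\omega$ is a relative projective generator of the class of direct summands of objects of $\Xw$, and this class equals $\Xw$.

Now take $X\to Y\to Z$ with $Y\in\Xw$. If $X\in\Xw$, then $Z\in\omega^\perp$. Applying (D2) to an $\omega$-syzygy $K\to W\to Y$ gives $K'\to W\to Z$ and $K\to K'\to X$, so $Z\in\Xw$. If instead $Z\in\Xw$ and $\E(\omega,X)=0$, apply (D3) to an $\omega$-syzygy $K\to W\to Z$. This gives $K\to M\to Y$ and a split $X\to M\to W$, so $X\in\Xw$.

(3) We have $\hat{\omega}_n\subseteq\Xw$ by (2), and the vanishing follows by dimension shifting. Conversely, let $X\in\Xw$ satisfy $\E^{n+1}(X,\Xw)=0$. Its $\omega$-syzygies satisfy $\E(K_n,K_{n+1})\cong\E^{n+1}(X,K_{n+1})=0$. So $K_n\in\omega$.

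(4) This follows from (2), (3) and their duals.
\end{proof}

\begin{lemma}\label{AB}
Let $\Y$ be an extension-closed class with a relative projective generator $\omega$. Then
\[
\check{\Y}_n\subseteq\Cocone(\Y,\check{\omega}_{n-1})\cap\Cone(\Y,\check{\omega}_n)\qquad(n\geq0).
\]
Moreover, $\check{\Y}=\Cocone(\Y,\check{\omega})$ is closed under extensions and cocones of deflations.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Take $X\to Y^0\to X'$ with $Y^0\in\Y$ and $X'\in\check{\Y}_{n-1}$. By induction there is $Y'\to V\to X'$ with $Y'\in\Y$ and $V\in\check{\omega}_{n-1}$. By (D3) there are $X\to Y\to V$ and $Y'\to Y\to Y^0$, so $Y\in\Y$. Choose $Y''\to W\to Y$ with $Y''\in\Y$ and $W\in\omega$. Then (D2) gives $V'\to W\to V$ and $Y''\to V'\to X$, with $V'\in\check{\omega}_n$.

Hence $\check{\Y}=\Cocone(\Y,\check{\omega})$, which is extension-closed by Lemma \ref{cone}. Given $X\to X'\to X''$ with $X',X''\in\check{\Y}$, choose $X'\to Y\to V$ with $Y\in\Y$ and $V\in\check{\omega}$. By (D1) there are $X\to Y\to Z$ and $X''\to Z\to V$. So $Z\in\check{\Y}$, and then $X\in\check{\Y}$.
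\end{proof}

\section{Tilting pairs of subcategories}

From now on $\cC$ is a self-orthogonal subcategory, and we abbreviate $\X=\XC$. For a class $\cT$, put
\[
\Pres^0_{\X}(\cT)=\X,\qquad \Pres^{m+1}_{\X}(\cT)=\Cone(\Pres^m_{\X}(\cT),\cT).
\]
Similarly, put $\Copres^0(\cT)=\C$ and $\Copres^{m+1}(\cT)=\Cocone(\cT,\Copres^m(\cT))$. If $\cT\subseteq\X$, then $\Pres^{m+1}_{\X}(\cT)\subseteq\Pres^m_{\X}(\cT)\subseteq\X$ by Lemma \ref{basic}(2).

\subsection{$n$-tilting pairs}

\begin{definition}[{\cite[Definition 4.1]{ZZZ}}]
A self-orthogonal subcategory $\cT$ is \emph{$\cC$-tilting}, and $(\cC,\cT)$ is a \emph{tilting pair}, if $\cT\subseteq\hat{\cC}$ and $\cC\subseteq\check{\cT}$. The pair is \emph{$n$-tilting} if moreover $\cT\subseteq\hat{\cC}_n$.
\end{definition}

The first part of the next lemma follows the proof of \cite[Lemma 4.4]{ZZZ}. The second part produces approximations from syzygies alone, and takes the place of injective objects.

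\begin{lemma}\label{key}
Let $\cT\subseteq\X$ be self-orthogonal.
\begin{itemize}
\item[$(1)$] If $\cC\subseteq\check{\cT}$, then $\XT\subseteq\X$.
\item[$(2)$] If $\cC\subseteq\check{\cT}_n$, then $\X\subseteq\Cocone(\Pres^m_{\X}(\cT),\check{\cT}_{n-1})\cap\Cone(\Pres^m_{\X}(\cT),\check{\cT}_n)$ for all $m\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\Y$ consist of the objects $M$ admitting $H\to M\to K$ with $H\in\X$ and $K\in\XT$. It contains $\cC$ and $\XT$, and it lies in $\cC^\perp$ by Lemma \ref{basic}(1). For such an $M$, choose a $\cT$-syzygy $K'\to T\to K$. By (D3) there are $K'\to Y\to M$ and $H\to Y\to T$, so $Y\in\X$. Choose a $\cC$-syzygy $H'\to C\to Y$. By (D2) there are $M'\to C\to M$ and $H'\to M'\to K'$. Thus $\Y\subseteq\Cone(\Y,\cC)$, and so $\Y\subseteq\X$.

(2) The inclusion in the first class is trivial for $m=0$. Assume it for $m$, and let $X\in\X$. Choose a $\cC$-syzygy $K\to C\to X$, and then $K\to Y\to V$ with $Y\in\Pres^m_{\X}(\cT)$ and $V\in\check{\cT}_{n-1}$. By (D4) there are $Y\to W\to X$ and $C\to W\to V$. So $W\in\check{\cT}_n$, which proves the second inclusion for $m$. Choose $W\to T\to V'$ with $T\in\cT$ and $V'\in\check{\cT}_{n-1}$. By (D1) there are $Y\to T\to Y'$ and $X\to Y'\to V'$. This is the first inclusion for $m+1$.
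\end{proof}

\begin{proposition}\label{pair}
Let $(\cC,\cT)$ be an $n$-tilting pair, and put $\cD=\cT^\perp\cap\X$. Then
\begin{itemize}
\item[$(1)$] $\X\subseteq\Cocone(\cD,\check{\cT}_{n-1})\cap\Cone(\cD,\check{\cT}_n)$, and in particular $\X\subseteq\check{\cD}_n$;
\item[$(2)$] $\cD=\XT=\Pres^n_{\X}(\cT)$ and $\check{\cD}=\check{\X}$;
\item[$(3)$] ${}^\perp\cD\cap\cD=\cT$ and ${}^\perp\cD\cap\X=\check{\cT}\cap\X$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{basic}(3), $\cT\subseteq\X$ and $\E^i(\cT,\X)=0$ for $i>n$. Dimension shifting gives $\Pres^n_{\X}(\cT)\subseteq\cD$. In particular, the $n$-th cone in a finite $\cT$-coresolution of an object of $\cC$ lies in $\check{\cT}\cap\cT^\perp=\cT$. So $\cC\subseteq\check{\cT}_n$, and we apply Lemma \ref{key}(2) with $m=n$.

(2) For $X\in\cD$, take $Y\to W\to X$ with $Y\in\cD$ and $W\in\check{\cT}$. Then $W\in\check{\cT}\cap\cT^\perp=\cT$. Thus $\cT$ is a relative projective generator of $\cD$, so $\cD\subseteq\XT$ and $\cD\subseteq\Pres^n_{\X}(\cT)$. Lemma \ref{key}(1) gives $\XT\subseteq\cD$. Finally, $\check{\cD}$ contains $\X$ and is closed under cocones by Lemma \ref{AB}, so $\check{\cD}=\check{\X}$.

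(3) We have $\check{\cT}\subseteq{}^\perp\cD$. If $X\in{}^\perp\cD\cap\cD$, the $\E$-triangle used in (2) splits, so $X\in\cT$. If $X\in{}^\perp\cD\cap\X$, take $X\to Y\to V$ with $Y\in\cD$ and $V\in\check{\cT}$. Then $Y\in{}^\perp\cD\cap\cD=\cT$, so $X\in\check{\cT}$.
\end{proof}

\begin{lemma}\label{finite}
Let $(\cC,\cT)$ be a tilting pair.
\begin{itemize}
\item[$(1)$] If $\cT$ is finite, then the pair is $n$-tilting for some $n$.
\item[$(2)$] If $\cC$ is finite, then so is $\cT$.
\item[$(3)$] If the pair is $n$-tilting and $\check{\X}$ is finitely filtered, then $\cT$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
(1) follows from Lemma \ref{basic}(4).

(2) (Compare \cite[Proposition 5.4]{AT1}.) By Lemma \ref{basic}(4), there is a finite $\omega\subseteq\cT$ with $\cC\subseteq\check{\omega}$. Then $\omega$ is $\cC$-tilting, and $\cT\subseteq\omega^\perp\cap\X=\Xw$ by (1) and Proposition \ref{pair}. Let $T\in\cT$, say $T\in\hat{\cC}_r$. Its $\omega$-syzygies lie in $\X$, so $\E(T,K_1)\cong\E^{r+1}(T,K_{r+1})=0$. Hence $T\in\omega$.

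(3) Put $\cD=\XT$. By Lemma \ref{AB}, $\check{\X}=\check{\cD}\subseteq\Cone(\cD,\check{\cT})$. Choose a finite $\omega\subseteq\cT$ such that $\Cone(\cD,\check{\omega})$ contains the finite set filtering $\check{\X}$. By Lemma \ref{cone} it contains $\check{\X}$. So each $T\in\cT$ admits $Y\to V\to T$ with $Y\in\cD$ and $V\in\check{\omega}$. This splits, and $V\in\check{\omega}\cap\omega^\perp=\omega$. Hence $\cT=\omega$.
\end{proof}

\subsection{Bazzoni characterization of $n$-tilting pairs}

In \cite[Theorem 4.9]{ZZZ}, every object of $\C$ is assumed to have a right $\cT$-approximation which is a deflation. This forces $\cT$ to contain all projective objects of $\C$. The following version has no standing assumption on $\cT$. For modules it recovers \cite[Theorem 3.10]{WX1}.

\begin{theorem}\label{baz}
For a subcategory $\cT$ and $n\geq1$, put $\cD=\Pres^n_{\X}(\cT)$. The following are equivalent.
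\begin{itemize}
\item[$(1)$] $(\cC,\cT)$ is an $n$-tilting pair.
\item[$(2)$] $\cD=\cT^\perp\cap\X$, every object of $\cD$ has a right $\cT$-approximation, and $\cC\subseteq\Copres^n(\cD)$.
\item[$(3)$] $\cD=\Pres^{n+1}_{\X}(\cT)=\cT^\perp\cap\X$ and $\cC\subseteq\Copres^n(\cD)$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) follows from Proposition \ref{pair}. Since $\cT\subseteq\cD$, each of (2) and (3) implies that $\cT$ is self-orthogonal and contained in $\X$.

(2) $\Rightarrow$ (3) Let $X\in\cD$. Take $K\to T\to X$ with $K\in\X$ and $T\in\cT$, and a right $\cT$-approximation $f\colon T'\to X$. The dual of \cite[Proposition 1.20]{LN} gives $K\to K'\to T'$ and $K'\to T\oplus T'\to X$, where the last map restricts to $\pm f$ on $T'$. The first $\E$-triangle shows $K'\in\X$, and the second shows $K'\in\cT^\perp$. So $K'\in\cD$ and $X\in\Pres^{n+1}_{\X}(\cT)$.

(3) $\Rightarrow$ (1) The class $\cD$ is extension-closed and has $\cT$ as a relative projective generator. We claim that $\Pres^m_{\X}(\cD)=\Pres^m_{\X}(\cT)$ for all $m$. Assume this for $m$, and take $K\to D\to X$ with $K\in\Pres^m_{\X}(\cT)$ and $D\in\cD$. Choose $D'\to T\to D$ with $D'\in\cD$ and $T\in\cT$. By (D2) there are $K'\to T\to X$ and $D'\to K'\to K$. It suffices to show $K'\in\Pres^m_{\X}(\cD)$, which is clear if $m=0$. If $m>0$, choose $K_1\to T'\to K$ with $K_1\in\Pres^{m-1}_{\X}(\cT)$ and $T'\in\cT$. By (D3) there are $K_1\to N\to K'$ and $D'\to N\to T'$. Then $N\in\cD$, and the claim follows.

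By the claim, the last cone in a $\cD$-copresentation of length $n$ of $C\in\cC$ lies in $\cD$. So $C\in\check{\cD}_n$. Lemma \ref{AB} gives $Y\to V\to C$ with $Y\in\cD$ and $V\in\check{\cT}_n$. This splits, so $\cC\subseteq\check{\cT}_n$. By Lemma \ref{key}(2), every $X\in\X$ admits $X\to Y\to V$ with $Y\in\cD$ and $V\in\check{\cT}_{n-1}$. Hence $\E^{n+1}(T,X)\cong\E^n(T,V)=0$ for $T\in\cT$. By Lemma \ref{basic}(3), $\cT\subseteq\hat{\cC}_n$.
\end{proof}

The copresentation condition is optimal, as we show in Theorem \ref{sharp}. The approximation condition in (2) cannot be omitted either.

\begin{example}
Let $\C$ be the hereditary abelian category of finitely presented representations, over a field $k$, of the ordered set $[0,2)\subset\mathbb{R}$. Its indecomposables are the interval modules $k[a,b)$ with $0\leq a<b\leq2$. We have $\Ext^1(k[a,b),k[c,d))\neq0$ exactly when $a<c\leq b<d$. Let $\cC$ consist of the projectives, so that $\X=\C$, and let $\cT=\add\{k[0,b)\mid b\neq1\}$. Both $\Pres^1_{\X}(\cT)$ and $\cT^\perp$ equal the subcategory $\cD=\add\{k[0,b)\mid 0<b\leq2\}$ of injectives, and $\cC\subseteq\Copres^1(\cD)$. But $\cT\neq\cD={}^\perp\cD\cap\cD$, so $(\cC,\cT)$ is not $1$-tilting by Proposition \ref{pair}(3).
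\end{example}

\section{Auslander-Reiten correspondence}

In this section we prove Theorem A and compare it with (AR1) and (AR2).

\begin{definition}
A subcategory of $\X$ is \emph{relative resolving} if it contains $\cC$ and is closed under extensions and under those cocones of deflations which lie in $\X$. It is \emph{relative coresolving} if it contains the injective objects of $\X$ and is closed under extensions and cones of inflations.

A subcategory $\cD\subseteq\X$ is \emph{strongly covariantly finite} in $\X$ if every $X\in\X$ admits $X\to D\to Y$ in which the first map is a left $\cD$-approximation. It is \emph{specially covariantly finite} if every $X\in\X$ admits $X\to D\to Y$ with $D\in\cD$ and $\E(Y,\cD)=0$. The contravariant notions are dual.
\end{definition}

Here $Y\in\X$ by Lemma \ref{basic}(2), so in both cases $\cD$ contains the injective objects of $\X$. Clearly ``specially'' implies ``strongly''. If $\C$ is Krull-Schmidt, the converse holds for extension-closed subcategories. Indeed, the left minimal part of an inflation is an inflation \cite[Proposition 2.7]{Kl}, and the cone $Y$ of a minimal left $\cD$-approximation satisfies $\E(Y,\cD)=0$ by Wakamatsu's lemma \cite[Lemma 2.3]{CZZ}.

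\begin{proposition}\label{heart}
Let $\cD$ be relative coresolving and specially covariantly finite in $\X$, with $\X\subseteq\check{\cD}$. Then $\cT={}^\perp\cD\cap\cD$ is self-orthogonal, $\cC\subseteq\check{\cT}$ and $\cD=\XT$.
\end{proposition}

\begin{proof}
Let $Y\in\X$ satisfy $\E(Y,\cD)=0$. We first show $\E^i(Y,\cD)=0$ for all $i\geq1$, by induction. If $K_i$ is an $i$-th $\cC$-syzygy of $Y$, then $\E^{i+1}(Y,-)\cong\E(K_i,-)$ as functors on $\X$. Let $\xi\in\E^{i+1}(Y,D)$, with $D\in\cD$, correspond to $D\to Z\to K_i$. As $Z\in\X$, there is an inflation from $Z$ to some $D'\in\cD$. The composite inflation $u\colon D\to D'$ satisfies $u_*\xi=0$, and its cone $D''$ lies in $\cD$. So $\xi$ comes from $\E^i(Y,D'')=0$.

Thus every $X\in\X$ admits $X\to D\to Y$ with $D\in\cD$ and $Y\in{}^\perp\cD\cap\X$. If $X\in{}^\perp\cD$, then $D\in\cT$. Starting from $Y^0=C\in\cC$, we obtain $Y^j\to T^j\to Y^{j+1}$ with $T^j\in\cT$ and $Y^j\in{}^\perp\cD\cap\X$. Choose $m$ with $C\in\check{\cD}_m$. Then $\E(Y^{m+1},Y^m)\cong\E^{m+1}(Y^{m+1},C)=0$. So $Y^m\in\cT$, and $C\in\check{\cT}$.

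Next we use Salce's pushout argument. For $X\in\cD$, take a $\cC$-syzygy $K\to C\to X$, and then $K\to D\to Y$ as above. By (D4) there are $D\to W\to X$ and $C\to W\to Y$. So $W\in\cT$, which proves $\cD\subseteq\XT$.

Conversely, let $X\in\XT$. Then $X\in\X$ by Lemma \ref{key}(1), so $X\in\check{\cD}$. Lemma \ref{AB} gives $X\to D\to V$ with $D\in\cD$ and $V\in\check{\cT}$. This splits, so $X\in\cD$.
\end{proof}

\begin{theorem}\label{main}
Let $\cC$ be any self-orthogonal subcategory and $n\geq0$. There are bijections between
\begin{itemize}
\item[\rm (a)] the subcategories $\cT$ such that $(\cC,\cT)$ is an $n$-tilting pair;
\item[\rm (b)] the relative coresolving, specially covariantly finite subcategories $\cD$ of $\X$ with $\X\subseteq\check{\cD}_n$;
\item[\rm (c)] the relative resolving subcategories $\cB\subseteq\hat{\cC}_n$ of $\X$ which have a relative injective cogenerator.
\end{itemize}
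They are given by
\[
\cD=\XT=\cB^\perp\cap\X,\qquad \cB=\check{\cT}\cap\X={}^\perp\cD\cap\X,\qquad \cT=\cB\cap\cD .
\]
Every $\cB$ in {\rm (c)} is specially contravariantly finite in $\X$.
\end{theorem}

\begin{proof}
By Proposition \ref{pair} and Lemma \ref{basic}, $\cT\mapsto\XT$ is an injective map from (a) to (b). Given $\cD$ in (b), put $\cT={}^\perp\cD\cap\cD$. As $\X\subseteq\check{\cD}_n$, we have $\E^{n+1}(\cT,\X)=0$, so $\cT\subseteq\hat{\cC}_n$. By Proposition \ref{heart}, $\cT$ lies in (a) and $\cD=\XT$.

Let $\cT$ be in (a), and put $\cD=\XT$ and $\cB=\check{\cT}\cap\X$. By Proposition \ref{pair}, $\cB={}^\perp\cD\cap\X$. So $\cB$ is relative resolving, and it is specially contravariantly finite by part (1) of that proposition. Also $\E^{n+1}(\cB,\X)=0$, so $\cB\subseteq\hat{\cC}_n$. Since $\X$ is closed under cones, $\cT$ is a relative injective cogenerator of $\cB$. From $\cT\subseteq\cB\subseteq\check{\cT}$ we get $\cB^\perp\cap\X=\cD$. Thus $\cT\mapsto\cB$ is an injective map from (a) to (c).

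Finally, let $\cB$ be in (c), with relative injective cogenerator $\cT$. Then $\cT\subseteq\hat{\cC}_n$ is self-orthogonal. For $B^0\in\cB$, choose $B^j\to T^j\to B^{j+1}$ with $T^j\in\cT$ and $B^{j+1}\in\cB$. We have $\E(B^{n+1},B^n)\cong\E^{n+1}(B^{n+1},B^0)=0$, so $B^n\in\cT$. Hence $\cC\subseteq\cB\subseteq\check{\cT}$, and $\cT$ lies in (a). If $X\in\check{\cT}\cap\X$, all cones in a finite $\cT$-coresolution of $X$ lie in $\X$. By descending induction they lie in $\cB$, and so does $X$. Therefore $\cB=\check{\cT}\cap\X$.
\end{proof}

By Lemma \ref{finite}(1), the maps in (AR1) and (AR2) are therefore always well defined and injective. Only their surjectivity is in question.

\begin{corollary}\label{noH1}
Let $\C$ be Krull-Schmidt.
\begin{itemize}
\item[$(1)$] {\rm (H2)} alone implies {\rm (AR1)}.
\item[$(2)$] {\rm (AR1)} also holds if $\cC$ is finite and $\X$ is the closure of finitely many objects under extensions, cones of inflations and direct summands.
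\item[$(3)$] Under {\rm (H1)} alone, the subcategories in Theorem {\rm \ref{main}(c)} are exactly the relative resolving, strongly contravariantly finite subcategories of $\X$ contained in $\hat{\cC}_n$.
\end{itemize}
\end{corollary}

\begin{proof}
(1), (2) Let $\cD$ be as in (AR1), and put $\cT={}^\perp\cD\cap\cD$. The class $\{X\mid\E^i(\cT,X)=0\text{ for all }i>n\}$ contains $\check{\cD}_n$ and is closed under extensions, cones and direct summands. For large $n$ it contains the given finite subset of $\check{\X}=\check{\cD}$, and hence it contains $\X$. So $\cT\subseteq\hat{\cC}_n$. Now apply Proposition \ref{heart} and Lemma \ref{finite}.

(3) Let $\cB$ be relative resolving and strongly contravariantly finite, and let $B\in\cB$. Take $B\to I\to X$ with $I\in\X\cap\X^\perp$, and $K\to B'\to X$ with $B'\in\cB$ and $\E(\cB,K)=0$. By (D3) there are $B\to W\to B'$ and $K\to W\to I$. So $W\in\cB$ and $\E(\cB,W)=0$. As $\cB$ is closed under $\cC$-syzygies, $W\in\cB^\perp$. Thus $\cB\cap\cB^\perp$ is a relative injective cogenerator of $\cB$.
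\end{proof}

Part (2) applies to $\cC=\add A$ in $K^b(\operatorname{proj}A)$ and in $D^b(\md A)$, for any Artin algebra $A$. By contrast, (H2) implies $\E^m(\cC,\check{\X})=0$ for large $m$. This is impossible in a triangulated category if $0\neq C\in\cC$, because $C[-m]\in\check{\X}$.

Neither hypothesis can be deleted from (AR2). In both of the following examples, $\C$ is Krull-Schmidt with enough projectives and injectives, as in \cite{ZZZ}.

\begin{example}\label{two}
(1) Let $O=k[[t]]$ and $Q=k((t))$. Let $\C=\add\{O,\,Q,\,Q/O,\,O/t^m\mid m\geq1\}$ be the abelian category of Matlis reflexive modules. It has enough injectives $\add(Q\oplus Q/O)$, and by Matlis duality it has enough projectives. For $\cC=\add O$ we have $\check{\X}=\X=\hat{\cC}=\md O$, which is filtered by $\{O,k\}$. So (H2) holds. The only $\cC$-tilting subcategory is $\cC$, so $\X$ is not in the image of the map in (AR2).

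(2) Let $\C=D^b(\md k)$ and $\cC=\add k$. Then $\X=\hat{\cC}$ consists of the complexes without cohomology in positive degrees, and $0$ is a relative injective cogenerator. So (H1) holds. As $\X$ is contained in no $\hat{\cC}_n$, it is not in the image of the map in (AR2).
\end{example}

\section{Tilting pairs over finite dimensional algebras}

In this section $k$ is a field, algebras and modules are finite dimensional over $k$, and $D=\Hom_k(-,k)$. Modules are right modules unless stated otherwise, paths are composed from left to right, and $P_i$ denotes the indecomposable projective at a vertex $i$. We take $\C=\md A$ and $\cC=\add C$ for a self-orthogonal module $C$. By Lemma \ref{finite}, every $\cC$-tilting subcategory is finite and gives an $n$-tilting pair for some $n$.

Put $\Gamma=\End_A(C)$ and $F=\Hom_A(C,-)$. The functor $F$ is exact on $\cC^\perp$, and it takes the defining $\cC$-resolution of $X\in\X$ to a projective resolution. Hence it induces isomorphisms
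\begin{equation}\label{F}
\Hom_A(X,Y)\cong\Hom_\Gamma(FX,FY),\qquad \Ext^i_A(X,Z)\cong\Ext^i_\Gamma(FX,FZ)
\end{equation}
for $X\in\X$, $Y\in\md A$ and $Z\in\cC^\perp$.

\subsection{Resolving subcategories}

\begin{example}\label{four}
Let $A$ be given by the quiver with vertices $0,1,2,3$ and arrows
\[
a\colon0\to1,\qquad x,y,z\colon1\to2,\qquad b\colon2\to3,
\]
with relations $ay=az=xb=0$. Let $C=P_0\oplus P_1\oplus P_2$. As $A$ has finite global dimension, $\X=\hat{\cC}$. The sequence $0\to X_1\xrightarrow{x}X_2\xrightarrow{b}X_3\to0$ is exact for $X=P_0,P_1,P_2$, and hence for all $X\in\X$. The simple module $S$ at $0$ lies in $\X$, since it has the resolution
\[
0\longrightarrow P_2^2\xrightarrow{(y,z)}P_1\xrightarrow{\ a\ }P_0\longrightarrow S\longrightarrow0 .
\]
Let $X\in S^\perp\cap\X$. Then $(y,z)\colon X_1\to X_2^2$ is surjective, so $\dim X_1\geq2\dim X_2\geq2\dim X_1$. Hence $X_1=X_2=X_3=0$, that is, $X\in\add S$.

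The subcategory $\X$ is relative resolving and strongly contravariantly finite in itself. If $\X=\check{\cT}\cap\X$ for a $\cC$-tilting $\cT$, then $\cT\subseteq S^\perp\cap\X\subseteq\add S$, which contradicts $C\in\check{\cT}$. So (AR2) fails.
\end{example}

The remedy is to ask for approximations of all modules. We use the following form of \cite[Theorem 5.5]{AR}: the contravariantly finite resolving subcategories of $\md\Gamma$ consisting of modules of finite projective dimension are exactly the subcategories $(\add M)^\vee$ with $M$ a tilting module.

\begin{theorem}\label{second}
For every self-orthogonal module $C$, the map $\cT\mapsto\check{\cT}\cap\X$ is a bijection from the $\cC$-tilting subcategories to the relative resolving subcategories of $\X$ which are contained in $\hat{\cC}$ and contravariantly finite in $\md A$.
\end{theorem}

\begin{proof}
Let $\cB$ be relative resolving in $\X$. By \eqref{F}, $F\cB$ contains $\Gamma$ and is closed under extensions and direct summands. Let $f$ be a morphism in $\cB$ with $Ff$ surjective. Then $f$ is surjective, since its target is generated by $C$, and $\Ext^1_A(C,\ker f)=0$. So $\ker f\in\X$ by Lemma \ref{basic}(2), and then $\ker f\in\cB$. Thus $F\cB$ is resolving in $\md\Gamma$.

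We claim that $\cB$ is contravariantly finite in $\md A$ if and only if $F\cB$ is so in $\md\Gamma$. The ``if'' part follows from \eqref{F}. For the converse, recall that finitely presented functors on $\md A$ are closed under kernels. The functor $\Hom_\Gamma(F-,D\Gamma)\cong D\Hom_A(C,-)$ is finitely presented, as one sees by applying the Nakayama functor to a projective presentation of $C$. An injective copresentation then shows that $\Hom_\Gamma(F-,U)$ is finitely presented for every $U\in\md\Gamma$. So it is a quotient of some $\Hom_A(-,Y)$. A right $\cB$-approximation $B\to Y$ now gives a right $F\cB$-approximation $FB\to U$. This proves the claim.

If $\cT=\add T$ is $\cC$-tilting, then $FT$ is a tilting $\Gamma$-module. For $\cB=\check{\cT}\cap\X$, the subcategory $F\cB$ lies in $(\add FT)^\vee$, is resolving and contains $FT$. So it equals $(\add FT)^\vee$, and $\cB$ is contravariantly finite in $\md A$.

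Conversely, let $\cB$ be as in the statement. Then $F\cB=(\add FT)^\vee$ for some $T\in\cB$ with $FT$ tilting, say of projective dimension $n$. By \eqref{F} and Lemma \ref{basic}(3), $\cB\subseteq\hat{\cC}_n$, and $\add T$ is a relative injective cogenerator of $\cB$. Now apply Theorem \ref{main}.
\end{proof}

We do not decide whether (AR2) can fail in $\md A$ when one of (H1), (H2) is retained. The categories in Example \ref{two} are not of this form.

\subsection{Coresolving subcategories and the Wakamatsu tilting conjecture}

A self-orthogonal $\Lambda$-module $M$ is \emph{Wakamatsu tilting} if $\Lambda$ has a possibly infinite $\add M$-coresolution with all cosyzygies in ${}^\perp M$. The \emph{Wakamatsu tilting conjecture} asserts that such a module is tilting if it has finite projective dimension; see \cite{MR}. Consider the following condition on $\Lambda$.
\begin{itemize}
\item[(W)] Every self-orthogonal $\Lambda$-module $M$ with $\Lambda\in(\add M)^\vee$ has finite projective dimension.
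\end{itemize}
A Wakamatsu tilting module $M$ is also Wakamatsu tilting over $\End_\Lambda(M)$, with endomorphism algebra $\Lambda$ \cite{Wa}, and it is tilting on one side if and only if it is so on the other \cite{M1}. The functors $\Hom(-,M)$ exchange finite $\add M$-coresolutions of $\Lambda$ with finite projective resolutions of $M$ over $\End_\Lambda(M)$. So the conjecture holds for all $k$-algebras if and only if all $k$-algebras satisfy (W).

\begin{proposition}\label{forward}
If $\Gamma=\End_A(C)$ satisfies {\rm (W)}, then {\rm (AR1)} holds for $\cC$.
\end{proposition}

\begin{proof}
Let $\cD$ be as in (AR1), and put $\cT={}^\perp\cD\cap\cD$. By Proposition \ref{heart}, it suffices to show $\cT\subseteq\hat{\cC}$. Choose $T_0\in\cT$ with $C\in(\add T_0)^\vee$. For $T\in\cT$, the module $M=F(T_0\oplus T)$ is self-orthogonal by \eqref{F}, and $\Gamma\in(\add M)^\vee$. By (W) it has finite projective dimension, say $n$. Then $\Ext^{n+1}_A(T,\X)=0$ by \eqref{F}, so $T\in\hat{\cC}_n$.
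\end{proof}

The converse rests on the following observation.

\begin{lemma}\label{count}
Let $0\to U\oplus K\to V\to K\to0$ be an exact sequence of $\Lambda$-modules with $V\in M^\perp$. Then $\Ext^i_\Lambda(M,U)=0$ for all large $i$.
\end{lemma}

\begin{proof}
For $i\geq1$ we have $\Ext^i_\Lambda(M,K)\cong\Ext^{i+1}_\Lambda(M,U)\oplus\Ext^{i+1}_\Lambda(M,K)$. Hence
\[
\sum_{i\geq2}\dim\Ext^i_\Lambda(M,U)\leq\dim\Ext^1_\Lambda(M,K)<\infty.\qedhere
\]
\end{proof}

We now arrange that every object of $\X$ carries such a sequence. Let $R$ be the algebra with radical square zero whose quiver has vertices $1,2,3$ and arrows
\[
a\colon1\to2,\qquad \varepsilon\colon2\to2,\qquad b\colon2\to3 .
\]
It has dimension six. The $R$-modules $P_1$ and $P_2$ have bases $\{e_1,a\}$ and $\{e_2,\varepsilon,b\}$. Put $P=P_1\oplus P_2$.

\begin{lemma}\label{R}
An $R$-module with a projective resolution in $\add P$ belongs to $\add P$. For $X\in\add P$, the map $a\colon X_1\to X_2$ is injective and $\ker\varepsilon=\operatorname{im}a\oplus\operatorname{im}\varepsilon$.
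\end{lemma}

\begin{proof}
The minimal projective resolution also has its terms in $\add P$, so the simple module $S_3$ is a summand of no syzygy. The first syzygy lies in the radical of a module in $\add P$, so it is a sum of copies of $S_2$ and $S_3$. Since $\Omega S_2=S_2\oplus S_3$, it must be zero. The second assertion is clear for $P_1$ and $P_2$.
\end{proof}

\begin{proposition}\label{backward}
Let $M$ be a self-orthogonal $\Lambda$-module with $\Lambda\in(\add M)^\vee$, and put $A=\Lambda\otimes_kR$. There is a self-orthogonal $A$-module $C$ such that $\cC=\add C$ satisfies {\rm (H1)}, and such that {\rm (AR1)} for $\cC$ forces $M$ to have finite projective dimension.
\end{proposition}

\begin{proof}
An $A$-module $X$ consists of $\Lambda$-modules $X_1,X_2,X_3$ and $\Lambda$-linear maps $a,\varepsilon,b$, all composites of which vanish. For a $\Lambda$-module $U$, adjunction gives
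\begin{equation}\label{adj}
\Ext^i_A(U\otimes P_v,X)\cong\Ext^i_\Lambda(U,X_v)\qquad(i\geq0,\ v=1,2).
\end{equation}
Let $\cP$ consist of the $A$-modules whose restriction to $R$ lies in $\add P$. It is closed under extensions, direct summands and kernels of epimorphisms, and its objects are generated by $\Lambda\otimes P$.

\emph{Step 1: the module $C$.} Fix an exact sequence
\[
0\longrightarrow\Lambda\longrightarrow M^0\xrightarrow{\ d\ }M^1\xrightarrow{\ d\ }\cdots\xrightarrow{\ d\ }M^m\longrightarrow0
\]
with $M^j\in\add M$. Let $K^j$ be the kernel of $d$ on $M^j$. Then $K^0=\Lambda$, $K^m=M^m$, and $K^j\in{}^\perp(M^\perp)$ by Lemma \ref{basic}(1). Define an $A$-module $Y$ by
\[
Y_1=K^0,\qquad Y_2=M^0\oplus\cdots\oplus M^m,\qquad Y_3=K^1\oplus\cdots\oplus K^m,
\]
where $a$ is the inclusion, and both $\varepsilon$ and $b$ are induced by $d$. It is filtered by the submodules
\[
Y^j=(K^0,\ M^0\oplus\cdots\oplus M^{j-1}\oplus K^j,\ K^1\oplus\cdots\oplus K^j)\qquad(0\leq j\leq m).
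\]
We have $Y^0=\Lambda\otimes P_1$, $Y^m=Y$ and $Y^j/Y^{j-1}\cong K^j\otimes P_2$. In particular $Y\in\cP$. Put
\[
C=Y\oplus(M\otimes P_2),\qquad T=M\otimes P,\qquad \cT=\add T .
\]
By \eqref{adj} and the filtration,
\[
C^\perp=\{X\mid X_2\in M^\perp\},\qquad T^\perp=\{X\mid X_1,X_2\in M^\perp\}.
\]
So $C$ and $T$ are self-orthogonal, and both lie in $\cP$.

\emph{Step 2: $\X=\cP\cap C^\perp$ and $\XT=\cP\cap T^\perp$.} The inclusions from left to right follow from Lemma \ref{R}. Let $X\in\cP\cap C^\perp$. Since $\Ext^1_A(K^j\otimes P_2,X)=0$ for all $j$, every map $\Lambda\otimes P_1\to X$ extends to $Y$, and every map $\Lambda\otimes P_2\to X$ extends to $M^0\otimes P_2$. So a right $\cC$-approximation of $X$ is surjective. Its kernel lies again in $\cP\cap C^\perp$. This proves the first equality. The second follows in the same way, since for $X\in T^\perp$ every map $\Lambda\otimes P\to X$ extends to $M^0\otimes P$.

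In particular, $\cD=\XT$ equals $T^\perp\cap\X$.

\emph{Step 3: {\rm (H1)} holds.} The module $I=D\Lambda\otimes P\cong\Hom_k(\Lambda,P)$ lies in $\cD$. The exact functor $\Hom_k(\Lambda,-)$ is right adjoint to restriction to $R$. So $\Ext^i_A(X,I)\cong\Ext^i_R(X,P)=0$ for $X\in\X$ and $i\geq1$. The unit $X\to\Hom_k(\Lambda,X)$ embeds $X$ in a module of $\add I$, and its cokernel lies in $\X$ by Lemma \ref{basic}(2). Thus $\add I$ is a relative injective cogenerator of $\X$.

\emph{Step 4: $\cD$ belongs to the target of the map in {\rm (AR1)}.} Let $X\in\X$, and put $K=\operatorname{im}\varepsilon$. The decomposition in Lemma \ref{R} is one of $\Lambda$-modules, because $a$ and $\varepsilon$ are $\Lambda$-linear. So there is an exact sequence
\[
0\longrightarrow X_1\oplus K\longrightarrow X_2\longrightarrow K\longrightarrow0
\]
of $\Lambda$-modules, with $X_2\in M^\perp$. By Lemma \ref{count} and \eqref{adj}, there is an $r$, depending on $X$, with $\Ext^i_A(T,X)=0$ for $i>r$. The $r$-th cosyzygy in an $\add I$-coresolution of $X$ then lies in $T^\perp\cap\X=\cD$. Hence $\X\subseteq\check{\cD}$. By Lemma \ref{AB}, $\cD$ is specially covariantly finite in $\X$ and $\check{\cD}=\check{\X}$. It is relative coresolving by Lemma \ref{basic}(2).

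\emph{Step 5.} Suppose that (AR1) holds. Then $\cD$ comes from a $\cC$-tilting subcategory, which equals ${}^\perp\cD\cap\cD$ by Proposition \ref{pair}(3), and so contains $T$. Thus $T$ has a finite $\cC$-resolution. At the vertex $1$ we have $C_1=\Lambda$ and $T_1=M$. Evaluating there gives a finite projective resolution of $M$.
\end{proof}

\begin{theorem}\label{wtc}
For a field $k$, the following are equivalent.
\begin{itemize}
\item[$(1)$] The Wakamatsu tilting conjecture holds for all finite dimensional $k$-algebras.
\item[$(2)$] {\rm (AR1)} holds for every self-orthogonal module over every finite dimensional $k$-algebra.
\item[$(3)$] {\rm (AR1)} holds for every such module which satisfies {\rm (H1)}.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{forward} gives (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is trivial. By Proposition \ref{backward}, (3) implies that every $k$-algebra satisfies (W), which is (1).
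\end{proof}

By \cite[Theorem 1.1]{OAI}, over every field containing the rational function field $\mathbb{F}_2(q,H_1,H_2)$ there are a finite dimensional algebra $\Lambda$ and a nonprojective module $Z$ with $\Ext^i_\Lambda(Z,Z\oplus\Lambda)=0$ for all $i\geq1$.

\begin{corollary}\label{false}
Over each such field there is a self-orthogonal module over a finite dimensional algebra for which {\rm (H1)} holds and {\rm (AR1)} fails.
\end{corollary}

\begin{proof}
The module $M=\Lambda\oplus Z$ is self-orthogonal and $\Lambda\in\add M$. Its projective dimension is infinite, since $Z$ is a nonprojective module in ${}^\perp\Lambda$. Apply Proposition \ref{backward}.
\end{proof}

\subsection{Sharpness of the Bazzoni characterization}

We need two lemmas. The first is a form of the description of modules with resolutions in $\add eA$ given in \cite{APT}.

\begin{lemma}\label{real}
Let $B$ be an algebra and $U$ a left $B$-module. There are an algebra $A$ and a projective $A$-module $C$ with $\End_A(C)=B$, such that $F$ is an equivalence of exact categories from $\X$ to $\{X\in\md B\mid\Tor^B_{i}(X,U)=0\text{ for all }i\geq1\}$.
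\end{lemma}

\begin{proof}
Let $A$ be the triangular matrix algebra whose modules are the triples $(X,V,f)$, with $X\in\md B$, $V\in\md k$ and $f\colon X\otimes_BU\to V$. The functor $X\mapsto(X,X\otimes_BU,\mathrm{id})$ is fully faithful and right exact. It takes $B$ to a projective module $C$, and $F$ is its left inverse. So an $A$-module has a $\cC$-resolution exactly when it is the image of some $X$ whose projective resolution stays exact under $-\otimes_BU$. Extensions correspond by \eqref{F}.
\end{proof}

Let $K$ be the path algebra of three arrows $x,y,z\colon1\to2$. Let $L_0$ be the cokernel of $(y,z)\colon(e_2K)^2\to e_1K$, and let $N_0$ be the left module which is the cokernel of $x\colon Ke_1\to Ke_2$. For a complex $X$ of $K$-modules,
\[
\RHom_K(L_0,X)=\Cocone\bigl(X_1\xrightarrow{(y,z)}X_2^2\bigr),\qquad X\Lt_KN_0=\Cone\bigl(X_1\xrightarrow{x}X_2\bigr).
\]
For $n\geq0$ put $H=K^{\otimes n}$, $L=(K\oplus L_0)^{\otimes n}$ and $N=(K\oplus N_0)^{\otimes n}$. As $x$ acts bijectively on $L_0$, we have $\Tor^H_i(L,N)=0$ for $i\geq1$. We write $D^{\leq r}$ and $D^{\geq r}$ for the complexes with cohomology in the indicated degrees.

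\begin{lemma}\label{kron}
Let $k$ be infinite. If $X\in D^b(\md H)$ satisfies $\RHom_H(L,X)\in D^{\leq0}$ and $X\Lt_HN\in D^{\geq1-n}$, then $X=0$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $\cU$ and $\cV$ be the extension-closed classes in $D^b(\md K^{\otimes(n-1)})$ defined by the first and the second condition for $n-1$. So $\cU\cap\cV=0$. View $X$ as a pair of bounded complexes $X_1,X_2$ over $K^{\otimes(n-1)}$ with three maps $x,y,z$. For $u\in kx+ky$, let $G(u)$ and $G'(u)$ be the cocones of $u\colon X_1\to X_2$ and $(u,z)\colon X_1\to X_2^2$. There is a triangle
\[
X_2[-1]\longrightarrow G'(u)\longrightarrow G(u)\longrightarrow X_2 .
\]
The hypotheses give $X_2,G'(y)\in\cU$ and $X_2[-1],G(x)\in\cV$. By the triangle, $G(y)\in\cU$ and $G'(x)\in\cV$.

Since $K^{\otimes(n-1)}$ has finite global dimension, the condition $G(u)\oplus G'(u)\in\cU$ is the vanishing of certain cohomology groups of a finite dimensional complex whose differential is polynomial in $u$. So it is Zariski open in $kx+ky$, and it holds at $y$. The same condition with $\cV$ is open and holds at $x$. As $k$ is infinite, some $u$ satisfies both. Then $G(u)=G'(u)=0$, so $X_2=0$ and $X_1=0$.
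\end{proof}

\begin{theorem}\label{sharp}
Let $k$ be infinite and $n\geq1$. There are a finite dimensional $k$-algebra $A$, a projective module $C$ and a finite subcategory $\cT$ of $\md A$ such that
\[
\Pres^m_{\X}(\cT)=\cT^\perp\cap\X\ \text{ for all }m\geq n,\qquad \cC\subseteq\Copres^{n-1}(\cT),
\]
but $(\cC,\cT)$ is not a tilting pair. So $\Copres^n$ cannot be replaced by $\Copres^{n-1}$ in Theorem {\rm \ref{baz}}.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the one-point extension of $H$ by $L$, let $e\in\Lambda$ be the identity of $H$, and let $S$ be the new simple module. The radical of its projective cover is $L$. So for $X\in D^b(\md\Lambda)$ there is a triangle
\begin{equation}\label{tri}
\RHom_\Lambda(S,X)\longrightarrow X(1-e)\longrightarrow\RHom_H(L,Xe)\longrightarrow .
\end{equation}
Let $B$ be the algebra whose modules are the complexes $X^{1-n}\to\cdots\to X^0$ of $\Lambda$-modules. Then $B=\Lambda[0]\oplus Q$ as a module, where $Q$ is the sum of the $n-1$ contractible complexes $\Lambda\xrightarrow{=}\Lambda$. The functor
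\[
X\longmapsto(X^{1-n}e\otimes_HN)\oplus\bigoplus_{j>1-n}X^j/\rad X^j
\]
is right exact, so it has the form $-\otimes_BU$. Since $\Lambda e=H\oplus L$ has no higher $\Tor$ with $N$, its higher derived functors vanish exactly on
\[
\cE=\{X\mid\Tor^H_i(X^{1-n}e,N)=0\text{ for }i\geq1,\text{ and }X^j\text{ is projective for }j>1-n\}.
\]
Choose $A$ and $C$ by Lemma \ref{real}. By \eqref{F}, and because $\X$ is closed under cones, we may check all assertions in $\cE$, with $B$ in place of $C$.

Put $\cT=\add(Q\oplus S[n-1])$. Splitting a complex from the right shows that $X\in\cE$ lies in $\cT$ if and only if
\begin{equation}\label{crit}
Xe\text{ is acyclic}\quad\text{and}\quad H^j(X)=0\text{ for }j>1-n .
\end{equation}
For $X\in\md B$ and $i\geq0$ we have $\Ext^i_B(S[n-1],X)\cong H^{i+1-n}\RHom_\Lambda(S,X)$. Indeed, the two cohomological functors agree for $i=0$. For $i>0$, the second vanishes on injective $B$-modules, which are sums of contractible complexes and of injective $\Lambda$-modules in degree $1-n$. So $X\in\cT^\perp$ if and only if $\RHom_\Lambda(S,X)\in D^{\leq1-n}$.

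Let $X\in\cT^\perp\cap\cE$. Then $\RHom_H(L,Xe)\in D^{\leq0}$ by \eqref{tri}. Also $Xe\Lt_HN$ is computed termwise, so it lies in $D^{\geq1-n}$. By Lemma \ref{kron}, $Xe$ is acyclic. Whenever $Xe$ is acyclic, \eqref{tri} shows that $\RHom_\Lambda(S,X)$ has the same cohomology as $X$. By \eqref{crit}, we conclude that $\cT^\perp\cap\cE=\cT$.

Let $0\to X'\to T_m\to\cdots\to T_1\to X\to0$ be exact in $\cE$, with $T_i\in\cT$ and $m\geq n$. By \eqref{crit}, $H^j(Xe)\cong H^{j+m}(X'e)=0$ for $j\geq1-n$, and $H^j(X)\cong H^{j+m}(X')=0$ for $j>1-n$. Hence $X\in\cT$, and so $\Pres^m_{\cE}(\cT)=\cT$.

For $0\leq j\leq n-2$ there are exact sequences $0\to\Lambda[j]\to Q_j\to\Lambda[j+1]\to0$ in $\cE$ with $Q_j\in\add Q$. So $\add B\subseteq\Copres^{n-1}(\cT)$. Finally, $Xe$ is acyclic for every $X\in\check{\cT}$, so $\Lambda[0]\notin\check{\cT}$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AT1} T. Adachi, M. Tsukamoto, Hereditary cotorsion pairs and silting subcategories in extriangulated categories, J. Algebra 594 (2022), 109--137.

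\bibitem{AT2} T. Adachi, M. Tsukamoto, An assortment of properties of silting subcategories of extriangulated categories, arXiv:2303.08125.

\bibitem{AM} A. Argud\'in-Monroy, O. Mendoza-Hern\'andez, Relative tilting theory in abelian categories II: $n$-$\mathcal{X}$-tilting theory, arXiv:2112.14873.

\bibitem{AB} M. Auslander, R.-O. Buchweitz, The homological theory of maximal Cohen-Macaulay approximations, M\'em. Soc. Math. France 38 (1989), 5--37.

\bibitem{APT} M. Auslander, M. I. Platzeck, G. Todorov, Homological theory of idempotent ideals, Trans. Amer. Math. Soc. 332 (1992), 667--692.

\bibitem{AR} M. Auslander, I. Reiten, Applications of contravariantly finite subcategories, Adv. Math. 86 (1991), 111--152.

\bibitem{Ba} S. Bazzoni, A characterization of $n$-cotilting and $n$-tilting modules, J. Algebra 273 (2004), 359--372.

\bibitem{CZZ} W. Chang, P. Zhou, B. Zhu, Cluster subalgebras and cotorsion pairs in Frobenius extriangulated categories, Algebr. Represent. Theory 22 (2019), 1051--1081.

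\bibitem{DLWW} Z. Di, Z. Liu, J. Wang, J. Wei, An Auslander-Buchweitz approximation approach to (pre)silting subcategories in triangulated categories, J. Algebra 525 (2019), 42--63.

\bibitem{En} H. Enomoto, Maximal self-orthogonal modules and a new generalization of tilting modules, arXiv:2301.13498.

\bibitem{GNP} M. Gorsky, H. Nakaoka, Y. Palu, Positive and negative extensions in extriangulated categories, arXiv:2103.12482.

\bibitem{Kl} C. Klapproth, $n$-extension closed subcategories of $n$-exangulated categories, arXiv:2209.01128.

\bibitem{LN} Y. Liu, H. Nakaoka, Hearts of twin cotorsion pairs on extriangulated categories, J. Algebra 528 (2019), 96--149.

\bibitem{MR} F. Mantese, I. Reiten, Wakamatsu tilting modules, J. Algebra 278 (2004), 532--552.

\bibitem{M1} Y. Miyashita, Tilting modules of finite projective dimension, Math. Z. 193 (1986), 113--146.

\bibitem{M2} Y. Miyashita, Tilting modules associated with a series of idempotent ideals, J. Algebra 238 (2001), 485--501.

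\bibitem{NP} H. Nakaoka, Y. Palu, Extriangulated categories, Hovey twin cotorsion pairs and model structures, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), 117--193.

\bibitem{OAI} OpenAI, An explicit counterexample to the Auslander-Reiten conjecture, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{Sa} J. Sauter, Tilting theory in exact categories, arXiv:2208.06381.

\bibitem{Wa} T. Wakamatsu, On modules with trivial self-extensions, J. Algebra 114 (1988), 106--114.

\bibitem{WX1} J. Wei, C. Xi, A characterization of the tilting pair, J. Algebra 317 (2007), 376--391.

\bibitem{WX2} J. Wei, C. Xi, Auslander-Reiten correspondence for tilting pairs, J. Pure Appl. Algebra 212 (2008), 411--422.

\bibitem{ZZZ} T. Zhao, B. Zhu, X. Zhuang, Tilting pairs in extriangulated categories, arXiv:2007.05321.

\bibitem{ZZ} B. Zhu, X. Zhuang, Tilting subcategories in extriangulated categories, arXiv:1907.00747.

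\end{thebibliography}

\end{document}
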